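\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\DC}{\mathcal{DC}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Weak curvature conditions: short proofs]
{Short proofs of Poincar\'e inequalities under weak curvature conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lott and Villani proved that a compact measured length space with
nonnegative $N$-Ricci curvature and almost-everywhere unique geodesics
satisfies the democratic condition $\DM(2^N)$, and that such spaces and
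their limits admit a local Poincar\'e inequality. We give a short proof
that starts from the definitions. The Poincar\'e inequality is obtained
from one transport, which goes from the set where a function exceeds its
mean to the whole ball.

We then shorten the proofs of their Sobolev inequality and of their sharp
global Poincar\'e inequality.
\end{abstract}

\maketitle

Lower Ricci curvature bounds for a measured length space $(X,d,\nu)$ were
defined, by means of optimal transport, by Lott and Villani \cite{LV1} and
by Sturm \cite{S1,S2}. One of their first analytic consequences was found
in \cite[Theorem 3.1 and Corollary 3.3]{LV2}. If $X$ has nonnegative
$N$-Ricci curvature and almost-everywhere unique geodesics, then it
satisfies a condition called $\DM(2^N)$. Moreover, such spaces and their
measured Gromov-Hausdorff limits admit a local Poincar\'e inequality with
constant $2^{2N+1}$. The argument is modeled on the segment inequality of
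Cheeger and Colding \cite{CC}, as is a related one of von Renesse
\cite{vR}.

The simplest earlier proof of the Poincar\'e inequality that we know is
due to Rajala \cite{R1}, who dropped the uniqueness assumption and
lowered the constant to $2^{N+2}$. See \cite{R2,ANRV} for later
developments. His insight was that a single transport with bounded density
is enough. Given a function $u$ on a ball $B$, he takes a median of $u$
and divides $B$ into two halves of equal measure, using the absence of
atoms to split the median level set. He transports one half to the other,
bounds the $L^p$ norms of the intermediate densities and lets
$p\to\infty$. Finally he compares the deviation from the median with the
deviation from the mean.

In the present paper we keep the single transport and remove the other
steps. We transport the set $A\subset B$ on which $u$ exceeds its
\emph{mean} to \emph{all of} $B$. The density bound is then only
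$1/\nu[A]$, which may be very large, but it cancels exactly against a
factor $\nu[A]$ in the mean deviation. So there is no median, no set to
bisect and no question about atoms. The density bound itself is the
curvature inequality for the one function $U(s)=(s-c)_+^2$, for which the
right-hand side is zero.

We obtain $\DM(2^N)$ and doubling together from one inequality between the
measures of two sets. This part shortens the argument of \cite{LV2} rather
than replacing it: we need neither the uniqueness of Wasserstein geodesics
nor the densities of transports that start at a point. Both of our
transport estimates are stated for arbitrary measures bounded by $c\nu$,
and in that form they pass directly to limits. As a result we do not use
the stability theorem for $N$-Ricci curvature, which is the main result
of \cite{LV1} and is invoked in \cite{LV2}. We also bypass the general
results about $\DM$ in \cite[Theorems 1.8 and 2.5]{LV2}, and the appendix
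of that paper.

The last section is independent of the main proof. It treats the Sobolev
and global Poincar\'e inequalities of \cite{LV2}, for $N$-Ricci curvature
bounded below by $K>0$.

\section{Curvature, democratic couplings and the main theorem}

Throughout, $(X,d)$ is a compact length space and $\nu$ belongs to the set
$P(X)$ of Borel probability measures. Let $\Gamma$ be the space of
constant-speed minimizing geodesics $\gamma:[0,1]\to X$, which is compact
in the uniform topology. Given $\Pi\in P(\Gamma)$, we write $\mu_t$ for
the law of $\gamma(t)$ under $\Pi$, and call $\Pi$ a \emph{plan from
$\mu_0$ to $\mu_1$}. The density of the absolutely continuous part of
$\mu_t$ with respect to $\nu$ is denoted by $\rho_t$. If $\nu[A]>0$, we put
$\nu_A=1_A\,\nu/\nu[A]$ and $\av{u}_A=\int u\,d\nu_A$. Balls are open, and
$2B=B_{2r}(x)$ when $B=B_r(x)$.

Fix $N\in[1,\infty)$. A continuous convex function $U:[0,\infty)\to\R$
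with $U(0)=0$ belongs to $\DC_N$ if $\lambda^NU(\lambda^{-N})$ is convex in
$\lambda>0$. If $\mu=\rho\,\nu+\mu^\perp$ is the Lebesgue decomposition of
$\mu\in P(X)$, put
\[
U_\nu(\mu)=\int_XU(\rho)\,d\nu+U'(\infty)\,\mu^\perp[X],
\qquad U'(\infty)=\lim_{s\to\infty}\frac{U(s)}{s},
\]
with $\infty\cdot0=0$.

\begin{definition}
The space $(X,d,\nu)$ has nonnegative $N$-Ricci curvature if any
$\mu_0,\mu_1\in P(X)$ supported in $\supp(\nu)$ are joined by a plan,
optimal for the cost $d^2$, such that
\begin{equation}\label{convex}
U_\nu(\mu_t)\le(1-t)\,U_\nu(\mu_0)+t\,U_\nu(\mu_1)
\qquad\text{for all }U\in\DC_N,\ t\in[0,1].
\end{equation}
\end{definition}

This is \cite[Definition 4.7]{LV2} with $K=0$. The optimality of the plan
will play no role.

\begin{definition}
A plan from $\mu$ to itself is democratic if $(\gamma(0),\gamma(1))$ has
law $\mu\otimes\mu$. The space satisfies $\DM(C)$ if, whenever $B$ is a
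ball with $\nu[B]>0$, some democratic plan from $\nu_B$ to itself has
$\int_0^1\mu_t\,dt\le C\nu/\nu[B]$.
\end{definition}

Geodesics are \emph{almost-everywhere unique} if $\nu\otimes\nu$-almost
every pair of points is joined by just one element of $\Gamma$. A Borel
function $g:X\to[0,\infty]$ is an \emph{upper gradient} of $u\in C(X)$ if
$|u(\gamma(0))-u(\gamma(1))|\le L(\gamma)\int_0^1g(\gamma(t))\,dt$ along
all constant-speed curves $\gamma$ of finite length $L(\gamma)$.

Finally, $(X,d,\nu)$ is a \emph{measured Gromov-Hausdorff limit} of spaces
$(X_i,d_i,\nu_i)$ if there are positive numbers $\epsilon_i\to0$ and Borel
maps $f_i:X_i\to X$ such that $f_i$ changes distances by at most
$\epsilon_i$, its image is $\epsilon_i$-dense, and $(f_i)_*\nu_i\to\nu$
weakly.

\begin{theorem}\label{main}
Suppose that $(X,d,\nu)$ has nonnegative $N$-Ricci curvature, or is a
measured Gromov-Hausdorff limit of compact measured length spaces $X_i$
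that do.
\begin{enumerate}
\item[(i)] If $B=B_r(x)$ has $\nu[B]>0$ and $g$ is an upper gradient of
$u\in C(X)$, then
\begin{equation}\label{PI}
\int_B|u-\av{u}_B|\,d\nu\le4r\int_{2B}g\,d\nu.
\end{equation}
\item[(ii)] If in addition $x\in\supp(\nu)$, then
\begin{equation}\label{PIav}
\int|u-\av{u}_B|\,d\nu_B\le2^{N+2}\,r\int g\,d\nu_{2B}.
\end{equation}
\item[(iii)] If geodesics are almost-everywhere unique in $X$ (in the
limit case, in each $X_i$), then $X$ satisfies $\DM(2^N)$.
\end{enumerate}
\end{theorem}

As $2^{N+2}\le2^{2N+1}$, this contains
\cite[Theorem 3.1 and Corollary 3.3]{LV2}. We prove it in Sections
\ref{secPI} and \ref{secDM} when $X$ itself has nonnegative $N$-Ricci
curvature, and treat limits in Section \ref{seclim}.

\begin{remark}
The condition $x\in\supp(\nu)$ is implicit in \cite{LV2}, where it enters
through doubling. It cannot be omitted. Take $X=[0,2]\times[-1,1]$, with
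normalized Lebesgue measure on its right half, along with
$B=B_{1+\epsilon}(0)$ and $u(z)=(1-|z-(1,0)|/\sqrt\epsilon)_+$. As
$\epsilon\to0$, the left-hand side of \eqref{PIav} has a positive limit,
while $\int|\nabla u|\,d\nu_{2B}=O(\sqrt\epsilon)$.
\end{remark}

\section{From a density bound to a local Poincar\'e inequality}
\label{secPI}

In this section and the next, $(X,d,\nu)$ has nonnegative $N$-Ricci
curvature.

\begin{lemma}\label{density}
If $\mu_0,\mu_1\in P(X)$ satisfy $\mu_0,\mu_1\le c\nu$, then some plan
from $\mu_0$ to $\mu_1$ has $\mu_t\le c\nu$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
Put $U(s)=(s-c)_+^2$. Then $\lambda^NU(\lambda^{-N})$ agrees with the
convex function $\lambda^{-N}-2c+c^2\lambda^N$ until the latter reaches its
minimum value $0$, and vanishes from there on. So $U\in\DC_N$. Since
$U'(\infty)=\infty$, we have $U_\nu(\mu)\le0$ exactly when $\mu\le c\nu$.
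Now apply \eqref{convex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Put $A=\{y\in B:u(y)>\av{u}_B\}$. We may assume that $\nu[A]>0$, as
otherwise $u=\av{u}_B$ almost everywhere on $B$. Lemma \ref{density} gives
a plan $\Pi$ from $\nu_A$ to $\nu_B$ with $\nu[A]\,\mu_t\le\nu$. A geodesic
with endpoints in $B$ has length less than $2r$ and lies in $2B$. Since
$u-\av{u}_B$ has integral zero on $B$,
\begin{align*}
\frac12\int_B|u-\av{u}_B|\,d\nu
&=\int_A(u-\av{u}_B)\,d\nu
=\nu[A]\int_\Gamma\bigl(u(\gamma(0))-u(\gamma(1))\bigr)\,d\Pi(\gamma)\\
&\le2r\,\nu[A]\int_0^1\int_{2B}g\,d\mu_t\,dt
\le2r\int_{2B}g\,d\nu.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The statement of Lemma \ref{density} is known; see
\cite[Theorem 30.20]{V} and \cite{R1}, where it is proved with $L^p$
norms. Our $U$ is the square of the integrand $(s-c)_+$ of the excess mass
that is minimized in \cite{R2}. That integrand is not in $\DC_N$ when
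$N>1$.
\end{remark}

\section{Contraction to a point, doubling and $\DM$}\label{secDM}

The remaining parts of the theorem rest on the next lemma. It is the
Brunn-Minkowski inequality \cite[Proposition 2.1]{S2} with one set reduced
to a point, and its proof is the usual one, which also appears within
\cite[Lemma 3.4]{LV2}.

\begin{lemma}\label{contract}
Let $x\in\supp(\nu)$ and $t\in(0,1]$. Let $A$ and $S$ be Borel sets such
that every geodesic from $x$ to a point of $A$ is in $S$ at time $t$. Then
$t^N\nu[A]\le\nu[S]$.
\end{lemma}

\begin{proof}
Assume that $\nu[A]>0$. For $M>N$, the function $U(s)=-s^{1-1/M}$ is in
$\DC_N$ and has $U'(\infty)=0$, so $U_\nu(\delta_x)\le0$. Apply
\eqref{convex} with $\mu_0=\delta_x$ and $\mu_1=\nu_A$. As $\mu_t[S]=1$, we
get
\[
t\,\nu[A]^{1/M}\le\int_S\rho_t^{1-1/M}\,d\nu\le\nu[S]^{1/M},
\]
the second inequality being H\"older's. Let $M\downarrow N$.
\end{proof}

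\begin{proof}[Proof of Theorem \ref{main}(ii)]
Taking $A=2B$, $S=B$ and $t=\frac12$ gives
\begin{equation}\label{doubling}
\nu[B_{2r}(x)]\le2^N\nu[B_r(x)]\qquad\text{for }x\in\supp(\nu),\ r>0.
\end{equation}
This turns \eqref{PI} into \eqref{PIav}.
\end{proof}

Theorem \ref{main}(iii) follows from the case $\mu=\nu_B$, $c=1/\nu[B]$ of
the next lemma. The use of time reversal in its proof goes back to the
segment inequality \cite{CC}.

\begin{lemma}\label{dem}
Suppose that geodesics are almost-everywhere unique. If $\mu\in P(X)$ and
$\mu\le c\nu$, then some democratic plan from $\mu$ to itself has
$\mu_t\le2^Nc\,\nu$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
Let $G\subset X\times X$ be a symmetric Borel set of full measure on which
the geodesic $\gamma_{x,y}$ from $x$ to $y$ is unique. As $\Gamma$ is
compact, $(x,y)\mapsto\gamma_{x,y}$ is continuous on $G$. Let $\Pi$ be the
image of $\mu\otimes\mu$ under this map. By uniqueness
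$\gamma_{y,x}(t)=\gamma_{x,y}(1-t)$, so $\mu_t=\mu_{1-t}$ and we may take
$t\ge\frac12$. Given a Borel set $S$ and $x\in\supp(\nu)$, Lemma
\ref{contract} applies to
$A_x=\{y:(x,y)\in G,\ \gamma_{x,y}(t)\in S\}$. Hence
\[
\mu_t[S]=\int_X\mu[A_x]\,d\mu(x)\le c\,t^{-N}\nu[S]\le2^Nc\,\nu[S].
\qedhere
\]
\end{proof}

\section{Measured Gromov-Hausdorff limits}\label{seclim}

Theorem \ref{main} was deduced from Lemma \ref{density}, inequality
\eqref{doubling} and Lemma \ref{dem} alone. The following lemma therefore
completes its proof. Moving measures from one space to another through a
coupling is a device of Sturm \cite{S1}.

\begin{lemma}
Let $(X,d,\nu)$ be a measured Gromov-Hausdorff limit of spaces
$(X_i,d_i,\nu_i)$. If the conclusion of Lemma \ref{density} holds in every
$X_i$, then it holds in $X$. The same is true of \eqref{doubling} and of
the conclusion of Lemma \ref{dem}.
\end{lemma}

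\begin{proof}
As usual, we place all the spaces in their disjoint union $Z$. For
$y\in X_i$ and $x\in X$ put
\[
d(y,x)=\inf_{y'\in X_i}\bigl(d_i(y,y')+\epsilon_i+d(f_i(y'),x)\bigr),
\]
and measure distances between different $X_i$ through $X$. Then $Z$ is a
compact metric space and $\nu_i\to\nu$ weakly in $P(Z)$. So there are
couplings $q_i\in P(X\times X_i)$ of $\nu$ and $\nu_i$ with
$\int d(x,y)\,dq_i\to0$.

Given a probability measure $\mu=\rho\,\nu\le c\nu$, let $\mu^i$ be the
second marginal of $\rho(x)\,dq_i(x,y)$. Then $\mu^i\le c\nu_i$ and
$\mu^i\to\mu$. Approximate the prescribed endpoint measures in this way,
and let $\Pi_i$ be the plans on $X_i$ given by Lemma \ref{density} or Lemma
\ref{dem}. The geodesics of $Z$ form a compact set, so a subsequence of
$\Pi_i$ converges weakly to some $\Pi$. The endpoint laws, the democratic
property and the bounds on $\mu_t$ all pass to weak limits. The bounds also
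show that each $\mu_t$ is concentrated on $X$, so $\Pi$ is concentrated on
geodesics of $X$.

For \eqref{doubling}, choose $x_i\in\supp(\nu_i)$ with $x_i\to x$. If
$0<s<s'<r$, weak convergence gives
\[
\nu[B_{2s}(x)]\le\liminf_i\nu_i[B_{2s'}(x_i)]
\le2^N\limsup_i\nu_i[B_{s'}(x_i)]\le2^N\nu[B_r(x)].
\]
Let $s\uparrow r$.
\end{proof}

\section{Positive curvature and global inequalities}

Now let $N\in(1,\infty)$ and $K>0$, and put $\theta=1-\frac1N$. For a
geodesic of length $L$ and $t\in(0,1)$, put
\[
\alpha=\sqrt{\frac K{N-1}}\,L,\qquad
\beta_t=\left(\frac{\sin(t\alpha)}{t\sin\alpha}\right)^{N-1},
\]
with $\beta_t=\infty$ if $\alpha\ge\pi$. We assume that $(X,d,\nu)$ has
$N$-Ricci curvature bounded below by $K$ in the sense of
\cite[Definition 4.7]{LV2}. Only the case $U(s)=-s^\theta$, $\mu_1=\nu$ of
that definition is needed. It says that for a positive probability density
$\rho$, there is a plan $\Pi$ from $\rho\,\nu$ to $\nu$ such that for all
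$t\in(0,1)$,
\begin{equation}\label{CD}
\int_X\rho_t^\theta\,d\nu\ge\int_\Gamma
\Bigl[(1-t)\,\beta_{1-t}^{1/N}\,\rho(\gamma(0))^{-1/N}
+t\,\beta_t^{1/N}\Bigr]\,d\Pi(\gamma).
\end{equation}
For a Lipschitz function $f$, write
$|\nabla^-f|(x)=\limsup_{y\to x}(f(x)-f(y))_+/d(x,y)$. The next two
statements are \cite[Theorems 5.26 and 5.34]{LV2}.

\begin{theorem}\label{Sob}
If $\rho\ge0$ is Lipschitz and $\int_X\rho\,d\nu=1$, then
\begin{equation}\label{Sobineq}
N-N\int_X\rho^\theta\,d\nu\le\frac{3\theta^2}{2K}
\int_{\{\rho>0\}}\frac{|\nabla^-\rho|^2}{\rho^{1+2/N}+2\rho^{1+1/N}}\,d\nu.
\end{equation}
\end{theorem}

\begin{corollary}\label{Lich}
If $f$ is Lipschitz and $\int_Xf\,d\nu=0$, then
\[
\int_Xf^2\,d\nu\le\frac{N-1}{KN}\int_X|\nabla^-f|^2\,d\nu.
\]
\end{corollary}

\begin{proof}[Proof of Corollary \ref{Lich}]
Take $\rho=1+\epsilon f$ with $\epsilon\downarrow0$. Up to $O(\epsilon^3)$,
the two sides of \eqref{Sobineq} are
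$\frac{\theta\epsilon^2}2\int f^2\,d\nu$ and
$\frac{\theta^2\epsilon^2}{2K}\int|\nabla^-f|^2\,d\nu$.
\end{proof}

To prove the theorem we differentiate \eqref{CD} at $t=0$, as in
\cite{LV2} and in the HWI inequality of Otto and Villani \cite{OV}. There
are two savings. The singular part of $\mu_t$ enters with a favorable
sign, so we need no theorem on the absolute continuity of $\mu_t$. Also,
we bound $\beta_t$ before differentiating, so that only polynomials in $t$
occur.

\begin{proof}[Proof of Theorem \ref{Sob}]
By Euler's product for the sine,
$\log(\alpha/\sin\alpha)=\sum_{k\ge1}c_k\alpha^{2k}$ for $\alpha<\pi$, with
all $c_k>0$ and $c_1=\frac16$. Hence
$\log\beta_t\ge\frac16(1-t^2)KL^2$, and so
\begin{equation}\label{beta}
\beta_t^{1/N}\ge1+(1-t^2)\,\frac{KL^2}{6N}.
\end{equation}

Suppose first that $\rho>0$. Put $h=\rho^{-1/N}$ and $h_t=h(\gamma(t))$.
By concavity, $\rho_t^\theta\le h\rho+\theta h(\rho_t-\rho)$. Since $h>0$
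and $\rho_t\,\nu\le\mu_t$, it follows that
\[
\int_X\rho_t^\theta\,d\nu\le
\int_\Gamma\bigl[h_0+\theta(h_t-h_0)\bigr]\,d\Pi.
\]
Insert this and \eqref{beta} into \eqref{CD}, cancel $\int h_0\,d\Pi$ and
divide by $t$. The result is
\[
\int_\Gamma\Bigl[1-h_0+\frac{KL^2}{6N}(1+2h_0)\Bigr]d\Pi+O(t)
\le\theta\int_\Gamma\frac{h_t-h_0}t\,d\Pi.
\]
The quotients on the right are uniformly bounded, as $h$ is Lipschitz.
Their upper limit as $t\to0$ is at most $wL/N$, where
$w=(\rho^{-1-1/N}|\nabla^-\rho|)(\gamma(0))$. Fatou's lemma, followed by
maximization over $L$, gives
\[
N\int_\Gamma(1-h_0)\,d\Pi
\le\int_\Gamma\Bigl[\theta wL-\frac K6(1+2h_0)L^2\Bigr]d\Pi
\le\frac{3\theta^2}{2K}\int_\Gamma\frac{w^2}{1+2h_0}\,d\Pi.
\]
Because $\gamma(0)$ has law $\rho\,\nu$, this is \eqref{Sobineq}.

For general $\rho\ge0$, apply the result to $(1-\epsilon)\rho+\epsilon$.
The new integrand on the right vanishes where $\rho=0$, and elsewhere is
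at most $(1-\epsilon)^{1-2/N}$ times the old one. Let $\epsilon\to0$.
\end{proof}

\begin{remark}
The finer inequality \cite[Theorem 5.3]{LV2} comes from the same proof if
$\beta_t$ is kept as it is. Indeed, \eqref{CD} forces $\alpha<\pi$ almost
everywhere. Since $\beta_t\ge1$, Fatou's lemma also applies to the
difference quotients of the right-hand side of \eqref{CD}. For $\rho>0$
one obtains
\[
N-N\int_X\rho^\theta\,d\nu\le\int_\Gamma\Bigl[\theta wL
+N-N\Bigl(\frac\alpha{\sin\alpha}\Bigr)^\theta
+(N-1)(\alpha\cot\alpha-1)\,h_0\Bigr]d\Pi,
\]
and it remains to take the supremum of the integrand over $\alpha$.
\end{remark}

\end{document}
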